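# Exact Quantum Dephasing in the Dilute Hyperfine Molecular Hubbard Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rabi oscillations of polar molecules in a one-dimensional optical lattice are damped because tunneling depends on the rotational state. For the Hyperfine Molecular Hubbard Hamiltonian (HMHH), the exponential envelope and its time scale were obtained by fitting simulations of finite chains. Here both are derived for the infinite chain, for any number of hyperfine states, in a dilute and randomly filled lattice with weak dipolar interactions. Each molecule is shown to precess in a field set by its trajectory in a gas of hard points. For a weak tunneling mismatch, resonant Rabi oscillations then decay exponentially, with a rate and frequency shift given by one explicit integral. Detuned oscillations decay faster by a divergent logarithmic factor, whose coefficient is found exactly. The populations relax to the uniform mixture of the hyperfine states linked by the microwave field.

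## I. Introduction

Ultracold polar molecules in optical lattices combine tunneling, dipolar forces, and a large set of internal states that can be driven with microwaves. Experiments now follow the coherence of such molecules while they move, at fillings up to about 13% [1]. It is therefore important to know how motion limits the coherence of the internal state.

Wall and Carr derived lattice Hamiltonians for this setting, first with rotational states [2] and then with hyperfine structure [3]. Their simulations showed *quantum dephasing*: the Rabi oscillations of the many-body system die out although the evolution is unitary. They linked the effect to the unequal tunneling energies of the rotational levels and fitted an exponential envelope with an emergent time $\tau$. Later work added dipolar exchange [4] and examined other species and field regimes [5]. Dephasing by dipolar interactions has been modeled with cluster expansions and two-body scattering [1]. To our knowledge, neither the envelope nor $\tau$ has been derived for the tunneling mechanism.

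In this work we derive both in a controlled limit, building on three older ideas. The first is the semiclassical description of dilute one-dimensional gases by colliding classical particles with internal labels [6,7]. The second is the solution of the hard-point gas by Jepsen, Harris, and others [8–11]. The third is motional narrowing [12,13]. The usual weak-coupling theory [14] assumes integrable noise correlations, whereas correlations in the hard-point gas have $1/t$ tails [15]. We show that this tail leaves resonant oscillations with an ordinary decay rate but changes the scaling of the rate off resonance.

The main results and their consequences are collected in Sec. II. Section III lists the assumptions and gives the proofs, and Sec. IV concludes. Three estimates on the hard-point gas are proved in the appendices.

## II. Statement of the Dephasing Law and Experimental Consequences

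With $\hbar=1$ and at most one boson or fermion per site, the HMHH on the infinite chain is

$$
\hat H=\gamma\sum_{i,\sigma,\sigma'}h_{\sigma\sigma'}\hat a^\dagger_{i\sigma}\hat a_{i\sigma'}-\sum_{i,\sigma}t_\sigma\big[\hat a^\dagger_{i\sigma}\hat a_{i+1,\sigma}+\mathrm{h.c.}\big]+\sum_i\hat U_{i,i+1}. \tag{1}
$$

The index $\sigma$ runs over $M$ rotational and hyperfine states. The matrix $\gamma h$ has the detunings $\Delta_\sigma$ on its diagonal and the microwave couplings between the two rotational levels off its diagonal. The tunneling energy is $t_0$ in the lower level and $t_1$ in the upper one. We let $Z$ be the diagonal matrix equal to $-1$ and $+1$ on these levels.

The term $\hat U_{i,i+1}$ is any Hermitian coupling, of norm at most $U$, between the internal states of two molecules on adjacent sites. It includes the interaction of Ref. [3] and nearest-neighbor exchange.

Initially each site is occupied independently with probability $\nu$, by a molecule in the internal state $\varrho(0)$. We follow the internal state per molecule,

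$$\varrho_{\sigma\sigma'}(t)=\nu^{-1}\langle\hat a^\dagger_{0\sigma'}\hat a_{0\sigma}\rangle_t .$$

The mean tunneling, the collision frequency scale, the reduced mismatch, and the reduced time are

$$
\bar t=\frac{t_0+t_1}{2},\qquad \gamma=2\nu\bar t,\qquad g=\frac{t_1-t_0}{\gamma},\qquad s=\gamma t. \tag{2}
$$

The *dilute limit* is $\nu\to0$ and $U/\bar t\to0$, at any relative rate, with $h$, $g$, and $s$ fixed.

The limit is described by random straight lines $x_a(s)=y_a+s\sin k_a$. The points $(y_a,k_a)$ form a Poisson process of intensity $dy\,dk/2\pi$ on $\mathbb R\times[-\pi,\pi)$, and one line through the origin with uniform $k$ is added. Molecules move along the lines and swap lines at each crossing, so their order never changes. Let $\xi(s)$ be $\cos k_a$ for the line occupied at time $s$ by the molecule that started at the origin.

**Theorem 1.** *In the dilute limit $\varrho(s/\gamma)\to\mathbb E\,\rho(s)$, where $\mathbb E$ averages over the lines and*

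$$
\frac{d\rho}{ds}=-i\,[\,h-g\,\xi(s)Z,\ \rho\,],\qquad \rho(0)=\varrho(0). \tag{3}
$$

This holds for every $g$ and $h$. For small $g$ the average can be evaluated. Define, for real $\omega\ne0$,

$$
\mathcal C(\omega)=\frac1\pi\int_{-1}^1\frac{\sqrt{1-v^2}\,dv}{\sqrt{v^2-\omega^2+2i\omega\lambda(v)}},\qquad
\lambda(v)=\frac2\pi\Big(\sqrt{1-v^2}+v\arcsin v\Big), \tag{4}
$$

where the root in the denominator has positive real part. Let $|\alpha\rangle$ be the dressed states, with $h|\alpha\rangle=\varepsilon_\alpha|\alpha\rangle$. Put $\omega_{\alpha\beta}=\varepsilon_\alpha-\varepsilon_\beta$ and $\tilde\rho(s)=e^{ihs}\rho(s)e^{-ihs}$.

**Theorem 2.** *Suppose the frequencies $\omega_{\alpha\beta}$, $\alpha\neq\beta$, are nonzero and distinct. The following hold as $g\to0$.*

*(a) At $s=\theta/g^2$ the populations $\mathbb E\rho_{\alpha\alpha}$ converge, uniformly for bounded $\theta$, to the solution of*

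$$
\frac{dP_\alpha}{d\theta}=2\sum_{\mu\ne\alpha}|Z_{\alpha\mu}|^2\,\mathrm{Re}\,\mathcal C(\omega_{\alpha\mu})\,(P_\mu-P_\alpha),\qquad P_\alpha(0)=\varrho_{\alpha\alpha}(0). \tag{5}
$$

*(b) If $\alpha\ne\beta$ and $Z_{\alpha\alpha}=Z_{\beta\beta}$, then at $s=\theta/g^2$ we have $\mathbb E\tilde\rho_{\alpha\beta}\to\varrho_{\alpha\beta}(0)\,e^{-\Gamma_{\alpha\beta}\theta}$, with*

$$
\Gamma_{\alpha\beta}=\sum_{\mu\ne\alpha}|Z_{\alpha\mu}|^2\mathcal C(\omega_{\mu\alpha})+\sum_{\mu\ne\beta}|Z_{\beta\mu}|^2\mathcal C(\omega_{\beta\mu}). \tag{6}
$$

*(c) If $\zeta=Z_{\alpha\alpha}-Z_{\beta\beta}\ne0$, then at the earlier time $s=\theta/(g^2\ln g^{-2})$,*

$$
\mathbb E\tilde\rho_{\alpha\beta}\to\varrho_{\alpha\beta}(0)\,e^{-\zeta^2\theta/\pi}. \tag{7}
$$

Below, $\simeq$ means that the difference of the two sides vanishes at fixed $t/\tau$, when the dilute limit is taken first and $g\to0$ second.

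### A. Quantum Dephasing

Take two states driven on resonance with Rabi frequency $\Omega$, with all molecules initially in state 0. The dressed states have $Z_{\pm\pm}=0$ and $|Z_{+-}|=1$. By Theorem 2(b), the fraction of molecules in state 0 is

$$
\varrho_{00}(t)\simeq\tfrac12+\tfrac12e^{-t/\tau}\cos\Omega't,\qquad
\frac1\tau-i(\Omega'-\Omega)=\frac{2(t_1-t_0)^2}{\gamma}\,\mathcal C\!\left(\frac\Omega\gamma\right). \tag{8}
$$

This is the exponential envelope of Ref. [3], with no fit parameter. It is a many-body effect. For an isolated molecule $\xi$ is constant, and stationary phase in $k$ gives an envelope that falls only as $t^{-1/2}$.

Appendix A shows that $\mathrm{Re}\,\mathcal C(\omega)$ decreases for $\omega>0$, so a stronger drive lengthens $\tau$. It also shows that $\omega\,\mathrm{Re}\,\mathcal C(\omega)$ is at most $1/4$ and vanishes as $\omega\to0$ and as $\omega\to\infty$. Hence

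$$1/\tau\le (t_1-t_0)^2/2\Omega,$$

and $\tau$ is not monotonic in the filling. Dephasing is fastest when $\gamma$ is of order $\Omega$. Table I gives the limiting forms.

| Regime | Decay rate $1/\tau$ in units of $(t_1-t_0)^2/\gamma$ |
|---|---|
| Resonant | $2\,\mathrm{Re}\,\mathcal C(\Omega/\gamma)$ |
| Resonant, $\Omega\gg\gamma$ | $(64/9\pi^2)(\gamma/\Omega)^2$ |
| Resonant, $\Omega\ll\gamma$ | $(2/\pi)\ln(\gamma/\Omega)$ |
| Detuned by $\Delta$ | $(4/\pi)\,\Delta^2(\Delta^2+\Omega^2)^{-1}\ln g^{-2}$ |

**Table I.** Dephasing rates for two internal states. The second and third rows are asymptotic forms of the first.

### B. Internal State Dependence of the Dephasing Rate

With a detuning $\Delta\neq0$, the two dressed states contain different fractions of the upper rotational level. Then $|\zeta|=2|\Delta|/\Omega_R$, where $\Omega_R^2=\Omega^2+\Delta^2$, and Theorem 2(c) gives

$$
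\varrho_{00}(t)\simeq1-\frac{\Omega^2}{2\Omega_R^2}\Big(1-e^{-t/\tau}\cos\Omega_Rt\Big),\qquad
\frac1\tau=\frac{4\Delta^2}{\pi\Omega_R^2}\,\frac{(t_1-t_0)^2}{\gamma}\,\ln\frac{\gamma^2}{(t_1-t_0)^2}. \tag{9}
$$

The same rate with $\Omega=0$ governs Ramsey fringes. It is not quadratic in the mismatch, and the golden rule would give a divergent answer here. The logarithm comes from slow lines, to which a molecule trapped between its neighbors returns many times.

With several hyperfine states, a coherence escapes this enhancement exactly when its two dressed states have equal rotational composition.

### C. Tunable Complexity

Tilting the magnetic field away from the electric field changes which transition dipoles are nonzero [3]. Equation (5) turns this into a statement about relaxation. Suppose in addition that the detunings within each rotational level are distinct. Start in a state $\sigma_0$, and let $\mathcal N$ be the number of states connected to it by chains of nonzero microwave couplings, including $\sigma_0$ itself. Then, as $\theta\to\infty$, *the cycle-averaged internal state tends to the uniform mixture of these $\mathcal N$ states.*

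To see this, note that the rates in Eq. (5) are symmetric and are positive exactly when $Z_{\alpha\mu}\ne0$. The populations therefore equalize on each minimal subspace invariant under both $h$ and $Z$. The algebra generated by $h$ and $Z$ contains the two diagonal blocks of $h$, and hence every $|\sigma\rangle\langle\sigma|$. Its minimal invariant subspaces are thus spanned by the connected sets of states. Finally, cycle averaging removes the dressed coherences, because $\tilde\rho$ changes only at a rate $O(g)$.

The final population $1/\mathcal N$ of $\sigma_0$ therefore measures the number of states taking part in the dynamics, and Eq. (5) gives the rate at which each one enters.

## III. Derivation of the Dephasing Law

Beyond the assumptions that lead to Eq. (1), we use four.

First, the lattice is dilute, and the mismatch and internal splittings are at most of order $\gamma$.

Second, the initial positions are independent, as when a deep, randomly loaded lattice is suddenly made shallower.

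Third, $U\ll\bar t$. We do not require $U\ll\gamma$.

Fourth, in Theorem 2 only, $g$ is small. We take $g>0$, since $\xi$ and $-\xi$ have the same law.

We write $X\lesssim Y$ for an inequality up to a constant factor.

### A. The Dilute Limit

We prove Theorem 1 in three steps. A Jordan–Wigner transformation lets us treat the molecules as hard-core bosons. Let $O$ be a Hermitian internal observable with $\|O\|\le1$. Let $\hat O_i$ be its version on site $i$, and put $\hat O=\sum_i\hat O_i$.

*Reduction to a window.* By the Lieb–Robinson bound [16], there is a constant $c$ such that $\hat O_i(t)$ differs by $O(e^{-(r-c\bar tt)})$ from an operator evolved only within distance $r$ of site $i$. For $r=(cs+1)/\nu$ the error is $O(e^{-1/\nu})$.

Choose a window $\Lambda$ of $L=\lfloor\ell/\nu\rfloor$ sites. Either close it with walls, or keep the infinite chain and empty all sites outside $\Lambda$ initially. In both cases $\langle\hat O_i(t)\rangle$ is unchanged, up to the above error, at sites of $\Lambda$ farther than $r$ from its ends.

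The density in the original system is $\nu$ at all times. Taking $O=1$ therefore shows that on average only $O(1+s)$ molecules lie outside this central region. Hence, for either modification,

$$
\mathrm{tr}\,O\varrho(t)=\ell^{-1}\langle\hat O(t)\rangle_\Lambda+O\big((1+s)/\ell\big)+o(1). \tag{10}
$$

*Removal of the interaction.* Use walls and condition on $N$ molecules in $\Lambda$. The many-body state $\hat w$ obeys $\hat w\le\binom LN^{-1}\mathbb 1$ initially, and hence at all times.

Let $\hat B$ project on configurations with an adjacent pair, so that $\mathrm{tr}\,\hat B\le\binom LN M^NN^2/L$. The total interaction satisfies $\hat U=\hat B\hat U\hat B$ and $\|\hat U\|\le NU$. For any $\hat X$ with $\|\hat X\|\le N$, the Cauchy–Schwarz inequality in the Hilbert–Schmidt norm gives

$$
|\mathrm{tr}\,\hat w\hat U\hat X|\le NU\,\|\hat B\hat w^{1/2}\|_2\,\|\hat B\hat X\hat w^{1/2}\|_2\le UN^4M^N/L .
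$$

By Duhamel's formula, setting $U=0$ changes $\langle\hat O(t)\rangle_\Lambda$ by at most $2tUN^4M^N/L$. After averaging over the binomial variable $N$, this is $O(U/\bar t)$ at fixed $\ell$ and $s$. By Eq. (10), we may set $U=0$.

*Emergence of the lines.* Now use the infinite chain with $N$ molecules starting at $x_1<\dots<x_N$. Since the order is conserved, we can attach the $j$th internal space to the $j$th molecule from the left [17]. We extend the spatial wave function antisymmetrically to $\mathbb Z^N$.

Let $\chi_{aj}(x)=1$ if the coordinates are distinct and $x_a$ is the $j$th smallest, and let it vanish otherwise. On antisymmetric functions Eq. (1) becomes

$$
\hat H=-2\bar t\sum_a\cos\hat p_a+\gamma\sum_j\Big[h_j-gZ_j\sum_a\chi_{aj}(\hat x)\cos\hat p_a\,\chi_{aj}(\hat x)\Big]. \tag{11}
$$

This operator is defined on all of $\ell^2(\mathbb Z^N)\otimes(\mathbb C^M)^{\otimes N}$ and commutes with permutations of the coordinates.

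Pass to the interaction picture of the first term, and translate each coordinate by its initial value. The rescaled positions become the commuting operators

$$\nu x_a+\nu\hat x_a+s\sin\hat p_a .$$

As $\nu\to0$ with $\nu x_a\to y_a$ distinct, they converge in the strong resolvent sense to $y_a+s\sin\hat p_a$. Ties between these limits occur only on a null set of momenta. Each $\chi_{aj}$ therefore converges strongly to the indicator that line $a$ is $j$th in order at time $s$.

The generator in the time $s$ is bounded uniformly in $\nu$, so its Dyson series converges strongly as well. The limit is a multiplication operator in the momenta. It evolves each internal state by Eq. (3), along the trajectory of that molecule.

The initial Slater determinant gives one direct term and $N!-1$ exchange terms. In the direct term the momenta are independent and uniform. Each exchange term pairs a strongly convergent vector with a position eigenstate that escapes to infinity, so it tends to zero.

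Finally, the points $\nu x_a$ converge in law to a Poisson process on $[0,\ell]$. All speeds are at most one, so molecules starting farther than $2s$ from the ends move as in the infinite line ensemble. Thus

$$\ell^{-1}\langle\hat O(t)\rangle_\Lambda\to\mathrm{tr}\,O\,\mathbb E\rho(s)+O(s/\ell).$$

Letting $\ell\to\infty$ in Eq. (10) proves Theorem 1. ∎

### B. The Noise Seen by One Molecule

Label the molecules by integers in order of position, with molecule 0 starting at the origin. The configuration seen from molecule $m$ at time $s$ has the same law for all $m$ and $s$ [9,11].

Call the label of the molecule on a line the *rank* of that line. The rank changes by $\pm1$ at each crossing, and crossings in disjoint time intervals involve disjoint sets of lines. The rank of a line of velocity $v$ is therefore a continuous-time random walk. Its drift is $v$, and its total jump rate is $\int|v-\sin k|\,dk/2\pi=\lambda(v)$. Its return probability, forward or backward in time, is [8,10]

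$$
p_v(u)=e^{-\lambda u}I_0\big(u\sqrt{\lambda^2-v^2}\big). \tag{12}
$$

Let $1_a(s)$ indicate that molecule 0 is on line $a$. The key observation is that $k$ and $\pi-k$ give the same line but opposite values of $\cos k$. Hence

$$
\xi(s)=\sum_a\eta_ac_a1_a(s),\qquad c_a=|\cos k_a|, \tag{13}
$$

where the $\eta_a=\pm1$ are independent fair signs, *independent of the geometry of the lines*. With $\varphi(v)=\sqrt{1-v^2}/\pi$, the correlation function of $\xi$ is

$$
C(u)=\mathbb E\sum_ac_a^21_a(s)1_a(s+u)=\int_{-1}^1\varphi(v)\,p_v(u)\,dv. \tag{14}
$$

The Laplace transform of $I_0$ shows that $\int_0^\infty e^{-i\omega u}C(u)\,du$ equals $\mathcal C(\omega)$ of Eq. (4). Since $C(u)\sim1/\pi u$ at large $u$, this integral diverges at $\omega=0$.

We need three lemmas, proved in the appendices.

**Lemma 1.** *Fix $\omega\ne0$, and let $R\ge1$, $g\le1/2$, and $S\le g^{-3}$. Let $K_a(s,s')$ be random functions with $|K_a|\lesssim1$, Lipschitz in $s$ with constant $O(g)$ on each side of $s=s'$. Then*

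$$
\mathbb E\,\Big|\sum_a\iint_{[0,S]^2,\ |s-s'|>R}e^{i\omega s}1_a(s)1_a(s')K_a(s,s')\,ds\,ds'\Big|\lesssim S\big[R^{-1/4}+g^{1/8}\ln g^{-1}\big].
$$

**Lemma 2.** *Let $Y(s)$ be a bounded stationary functional of the path of molecule 0 during $[s-R,s]$. As $T\to\infty$, the average $T^{-1}\int_0^Te^{i\omega s}Y(s)\,ds$ converges in $L^1$ to $\mathbb EY$ if $\omega=0$, and to zero otherwise.*

**Lemma 3.** *Let $T_a=\int_0^S1_a(s)\,ds$ and $Q=\sum_ac_a^2T_a^2$. As $S\to\infty$, we have $Q/(S\ln S)\to2/\pi$ in $L^1$, and $\mathbb E\sum_aT_a^4\lesssim S^2$.*

### C. Populations and Resonant Coherences

Equation (3) is equivalent to

$$
\frac{d\tilde\rho}{ds}=g\,\xi(s)\mathcal Z(s)\tilde\rho,\qquad \mathcal Z(s)=\sum_\omega e^{i\omega s}\mathcal Z_\omega,\qquad \mathcal Z_\omega=i[Z_\omega,\,\cdot\,].
$$

Here $Z_0$ is the diagonal part of $Z$ in the dressed basis, and $Z_\omega=Z_{\mu\mu'}|\mu\rangle\langle\mu'|$ for $\omega=\omega_{\mu\mu'}$. The propagator $\mathcal U(s,s')$ of this equation preserves the Hilbert–Schmidt norm.

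Let a superscript $\pm$ mean that $\eta_a$ is set to $\pm1$. For any bounded $F$ we have a discrete analogue of the Furutsu–Novikov formula. Together with Duhamel's formula, it reads

$$
\mathbb E[\eta_aF]=\mathbb E\,\frac{F^+-F^-}{2},\qquad
\frac{\tilde\rho^+(s)-\tilde\rho^-(s)}2=gc_a\int_0^s1_a(s')\,\mathcal U^+(s,s')\mathcal Z(s')\tilde\rho^-(s')\,ds'. \tag{15}
$$

Suppose $\alpha=\beta$ or $Z_{\alpha\alpha}=Z_{\beta\beta}$. Then $[\mathcal Z_0X]_{\alpha\beta}=0$ for all $X$, and Eqs. (13) and (15) give the exact identity

$$
\mathbb E\tilde\rho_{\alpha\beta}(S)-\varrho_{\alpha\beta}(0)=g^2\sum_{\omega\ne0}\mathbb E\sum_ac_a^2\int_0^S\!ds\int_0^s\!ds'\,e^{i\omega s}1_a(s)1_a(s')\big[\mathcal Z_\omega\,\mathcal U^+(s,s')\mathcal Z(s')\tilde\rho^-(s')\big]_{\alpha\beta}. \tag{16}
$$

Take $S=\theta/g^2$ with $\theta$ bounded. By Lemma 1, the region $s-s'>R$ contributes $O(R^{-1/4})+o(1)$.

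For $s-s'\le R$, replace $\mathcal U^+$ by the identity and $\tilde\rho^-(s')$ by $\tilde\rho(s)$. The bracket changes by $O(g)$ times the sum of $R$ and the time spent on line $a$ before $s$. For the line occupied at time $s$, that time has mean $O(\ln g^{-1})$ by Eq. (A1). The total error is $O\big(gR(R+\ln g^{-1})\big)$.

Up to $O(g^2R^2)$ from $s<R$, what remains is

$$
g^2\sum_{\omega\ne0}\sum_{\omega'}\int_0^Sds\,e^{i(\omega+\omega')s}\,\mathbb E\big\{Y_{\omega'}(s)\,[\mathcal Z_\omega\mathcal Z_{\omega'}\tilde\rho(s)]_{\alpha\beta}\big\},
$$

$$
Y_{\omega'}(s)=\sum_ac_a^21_a(s)\int_0^Re^{-i\omega'u}1_a(s-u)\,du .
$$

Divide $[0,S]$ into intervals of length $T$. On each one $\tilde\rho$ changes by $O(gT)$, so it can be frozen and Lemma 2 applied. Only $\omega'=-\omega$ survives, with coefficient $\int_0^Re^{i\omega u}C(u)\,du$.

Letting $g\to0$, then $T\to\infty$, and then $R\to\infty$, we obtain, uniformly for bounded $\theta$,

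$$
\mathbb E\tilde\rho_{\alpha\beta}(S)-\varrho_{\alpha\beta}(0)=g^2\int_0^S\big[\mathcal L\,\mathbb E\tilde\rho(s)\big]_{\alpha\beta}\,ds+o(1),\qquad
\mathcal L=\sum_{\omega\ne0}\mathcal C(-\omega)\mathcal Z_\omega\mathcal Z_{-\omega}. \tag{17}
$$

For $\omega=\omega_{\mu\mu'}$ and $\Pi_\mu=|\mu\rangle\langle\mu|$,

$$
\mathcal Z_\omega\mathcal Z_{-\omega}X=-|Z_{\mu\mu'}|^2\big(\Pi_\mu X+X\Pi_{\mu'}-X_{\mu'\mu'}\Pi_\mu-X_{\mu\mu}\Pi_{\mu'}\big).
$$

Thus $\mathcal L$ acts on the populations as in Eq. (5) and multiplies each coherence by $-\Gamma_{\alpha\beta}$. The equations (17) are closed, and Gronwall's inequality proves parts (a) and (b) of Theorem 2. ∎

### D. Detuned Coherences

Now let $\zeta\neq0$, and put $\Phi(s_2,s_1)=g\zeta\int_{s_1}^{s_2}\xi(s)\,ds$. Integrating the $\mathcal Z_0$ term exactly gives

$$
\tilde\rho_{\alpha\beta}(S)=e^{i\Phi(S,0)}\varrho_{\alpha\beta}(0)+g\sum_{\omega\ne0}\int_0^Se^{i\omega s}\xi(s)\,e^{i\Phi(S,s)}[\mathcal Z_\omega\tilde\rho(s)]_{\alpha\beta}\,ds. \tag{18}
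$$

Apply Eq. (15) to the last term. Its mean is $g^2$ times a sum of integrals of the form in Lemma 1, taken over all of $[0,S]^2$, with

$$
K_a(s,s')=c_a^2\times\begin{cases}e^{i\Phi^+(S,s)}\big[\mathcal Z_\omega\,\mathcal U^+(s,s')\mathcal Z(s')\tilde\rho^-(s')\big]_{\alpha\beta},&s'<s,\\[3pt]
i\zeta\,e^{i\Phi^+(S,s')+i\Phi^-(s',s)}\big[\mathcal Z_\omega\tilde\rho^-(s)\big]_{\alpha\beta},&s'>s.\end{cases}
$$

Both branches satisfy the hypotheses of the lemma. Taking $R=1$ and bounding the strip $|s-s'|\le1$ directly, the mean is $O(g^2S)$. This vanishes for $S=\theta/(g^2\ln g^{-2})$.

In the first term of Eq. (18), the average over the signs is exact:

$$
\mathbb E\,e^{i\Phi(S,0)}=\mathbb E\prod_a\cos(g\zeta c_aT_a).
$$

By Lemma 3, $g^2Q\to2\theta/\pi$ and $g^4\sum_aT_a^4\to0$ in probability. The product therefore tends to $e^{-\zeta^2\theta/\pi}$ in probability. It is bounded, so its mean converges too. This proves part (c). ∎

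## IV. Conclusions

We have derived the quantum dephasing of the HMHH on the infinite chain, for any number of internal states. In the dilute limit it reduces exactly to precession along a trajectory of the hard-point gas. For weak mismatch this gives the exponential envelope, the time $\tau$, the shift of the Rabi frequency, and the relaxation of the hyperfine populations. It also reveals a second regime, in which detuned coherences decay at a rate proportional to $g^2\ln g^{-2}$.

These are limit theorems, and we have not estimated how fast the limits are approached. They do not cover dense gases with $|t_1-t_0|\sim\bar t$, so they do not predict the particular value of $\tau$ fitted in Ref. [3]. Cold initial states, interactions comparable to the tunneling, and the long-range tail of the dipolar force also remain open.

## Appendix A: Return Probabilities and Lemma 1

Write $\langle\cdot\rangle_k$ for the average over uniform $k$, with $v=\sin k$. Put $b_v=\sqrt{\lambda^2-v^2}$ and $\kappa_v=\lambda-b_v$. Since $2/\pi\le\lambda\le1$, we have $\kappa_v\ge v^2/2$. Also, $b_v$ is bounded below for $|v|\le1/2$.

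The representation

$$p_v(u)=\frac1\pi\int_0^\pi e^{-u(\lambda-b_v\cos q)}\,dq$$

shows that $p_v$ is a positive mixture of decaying exponentials. The function $e^{-x}I_0(x)$ lies between two constant multiples of $(1+x)^{-1/2}$. For $u\ge1$ and $S\ge1$ this gives

$$
p_v(u)\gtrsim u^{-1/2}e^{-\kappa_vu},\qquad \big\langle p_v(u)\,e^{\kappa_vu/2}\big\rangle_k\lesssim\frac1u, \tag{A1}
$$

$$
G_v(S)\equiv\int_0^Sp_v(u)\,du\lesssim\min\big(\sqrt S,\,|v|^{-1}\big). \tag{A2}
$$

The last bound also uses $G_v(\infty)=1/|v|$.

Substituting $v=x/\sqrt u$ in Eq. (14), dominated convergence gives $uC(u)\to\varphi(0)=1/\pi$. Hence $\mathrm{Re}\,\mathcal C(\omega)\sim\pi^{-1}\ln(1/\omega)$ as $\omega\to0^+$.

Moreover, $C(u)=\int e^{-zu}\,dm(z)$ for a positive measure $m$ of mass $1/2$, so

$$\mathrm{Re}\,\mathcal C(\omega)=\int\frac{z\,dm(z)}{z^2+\omega^2}.$$

This proves the positivity, the monotonicity, and the bound $\omega\,\mathrm{Re}\,\mathcal C\le1/4$ used in Sec. II. It also gives $\omega^2\,\mathrm{Re}\,\mathcal C\to\int\varphi\lambda\,dv=32/9\pi^2$ as $\omega\to\infty$.

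*Proof of Lemma 1.* Fix $s'$. Only the line occupied at time $s'$ contributes. Its rank $r$, as a function of $|s-s'|$, is the random walk of Sec. III B started at zero. The two sides of $s'$ are treated alike.

For an interval $I$ put $A(I)=\int_Ie^{i\omega x}1[r(x)=0]\,dx$. Since $p_v$ decreases from 1, we have $|\int_0^xe^{i\omega u}p_v(u)\,du|\le2/|\omega|$ for all $x$. At fixed $v$ and for $b'\le b$, the Markov property then gives

$$
\mathbb E|A([0,b'])|^2=2\,\mathrm{Re}\int_0^{b'}\!dx\,p_v(x)\int_0^{b'-x}\!du\,e^{i\omega u}p_v(u)\le\frac{4G_v(b)}{|\omega|}.
$$

Now let $I\subset[u,u+b]$ be an interval, with $1\le b\le u$. If the walk visits zero during $I$, it then spends a mean time at least $G_v(b)$ there before time $u+2b$. The probability of a visit is therefore at most $2b\,p_v(u)/G_v(b)$. Restarting the walk at the first visit, and using $G_v(b)\ge b\,p_v(b)$ and Eq. (A1), we find

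$$
\mathbb E|A(I)|\lesssim\Big\langle p_v(u)\sqrt{b/p_v(b)}\Big\rangle_k\lesssim b^{3/4}/u. \tag{A3}
$$

Partition the separations beyond $R$ into consecutive intervals $[u,u+b]$ with $b=\min(u,g^{-1/2})$, and freeze $K_a$ on each one. The mean time at rank zero in such an interval is $O(b/u)$, so freezing costs $O(gb^2/u)$. Each interval thus contributes $O\big((b/u)(b^{-1/4}+gb)\big)$.

The dyadic intervals with $u\le g^{-1/2}$ sum to $O(R^{-1/4}+g^{1/2})$. The others sum to $O(g^{1/8}\ln g^{-1})$. Integrating over $s'$ completes the proof. ∎

## Appendix B: Time Averages and Lemma 2

We adapt Hopf's argument from ergodic theory. Let $Y_m$ be the functional $Y$ evaluated for molecule $m$. By the ergodic theorem, the averages of $e^{i\omega s}Y_m(s)$ over $[0,T]$ and over $[-T,0]$ converge almost surely and in $L^1$. Both have the same limit $F_m$, namely the projection of $Y_m$ on the corresponding eigenspace of the time evolution.

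Add one more line, drawn from a bounded region of $(y,k)$ with velocity $v>0$. The new ensemble is absolutely continuous with respect to the old one, so forward and backward averages still agree almost surely. The rank of the new line tends to $\pm\infty$ as $s\to\pm\infty$.

Consider the molecule of the new system that follows old molecule $m$ in the far future. In the far past the new line is on its left, so there it follows old molecule $m-1$. Its forward average is $F_m$ and its backward average is $F_{m-1}$. Hence $F_m=F_{m-1}$ almost surely.

Gaps and momenta are independent and identically distributed, so the shift of labels is ergodic. Therefore $F_0$ is constant. It equals its mean, which is $\mathbb EY$ for $\omega=0$ and zero otherwise. ∎

## Appendix C: Occupation Times and Lemma 3

Equation (14) and the tail of $C$ give

$$
\mathbb EQ=2\int_0^S(S-u)C(u)\,du\sim\frac2\pi S\ln S .
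$$

Ordering the four times and using Eq. (A2) gives

$$
\mathbb E\sum_aT_a^4\le24S\,\langle G_v(S)^3\rangle_k\lesssim S^2 .
$$

It remains to show that $Q$ concentrates around its mean.

*Smoothing over labels.* Let $T_a^{(m)}$ be the time in $[0,S]$ during which line $a$ has rank $m$. The probability that the rank changes by $m$ in a time $u$ is

$$
p_v(u;m)=\int_{-\pi}^\pi\frac{dq}{2\pi}\,e^{-imq-u\lambda(1-\cos q)+iuv\sin q}.
$$

It follows that

$$
\begin{aligned}
\mathbb E\sum_a\big(T_a^{(m)}-T_a\big)^2&=2\int_0^S(S-u)\big\langle2p_v(u;0)-p_v(u;m)-p_v(u;-m)\big\rangle_k\,du\\
&\le2S\int_{-\pi}^{\pi}\frac{dq}{2\pi}\,\frac{2(1-\cos mq)}{(2/\pi)(1-\cos q)}=2\pi|m|S .
\end{aligned}
$$

Fix an integer $n\ge1$. Put $\bar T_a=n^{-1}\sum_{m=0}^{n-1}T_a^{(m)}$ and $\bar Q=\sum_ac_a^2\bar T_a^2$. By Cauchy–Schwarz, $\mathbb E|\bar Q-Q|=O(S\sqrt{\ln S})$ at fixed $n$.

The line through the origin contributes at most $2\langle G_v(S)^2\rangle_k=O(\sqrt S)$ to $\mathbb E\bar Q$. We omit it from $\bar Q$ from now on.

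*Second moment.* The diagonal terms of $\mathbb E\bar Q^2$ are $O(S^2)$, by convexity and the fourth-moment bound above. For the terms $a\ne a'$ we use the Mecke formula [18]. It replaces the sum by an integral over two lines added to an independent copy of the ensemble, each with weight $\varphi(v)\,dy\,dv$.

In that copy, let $J(s)$ be the interval between molecules $-2$ and $n+1$. If an added line has rank in $\{0,\dots,n-1\}$ at time $s$, it lies in $J(s)$, whatever the position of the other added line. The length $|J(s)|$ is a sum of $n+3$ independent exponential variables of mean one.

The map from $(y,v)$ to the positions at times $s$ and $s'$ has Jacobian $|s-s'|$, and $\varphi\le1/\pi$. The integral of $\bar T_a^2$ over one added line is therefore at most

$$
W=\frac1{\pi n^2}\iint_{[0,S]^2,\ |s-s'|>1}\frac{|J(s)|\,|J(s')|}{|s-s'|}\,ds\,ds'+\frac1{n^2}\int_0^S|J(s)|\,ds .
$$

Thus $\mathbb E\bar Q^2\le\mathbb EW^2+O(S^2)$. The Minkowski and Hölder inequalities then give

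$$
\limsup_{S\to\infty}\frac{(\mathbb E\bar Q^2)^{1/2}}{S\ln S}\le\frac2\pi\,\frac{(\mathbb E|J|^4)^{1/2}}{n^2}.
$$

The last fraction tends to one as $n\to\infty$, while $\mathbb E\bar Q/(S\ln S)\to2/\pi$ for every $n$. The limiting variance of $\bar Q/(S\ln S)$ can therefore be made arbitrarily small. Since $\mathbb E|\bar Q-Q|=o(S\ln S)$ for each $n$, the lemma follows. ∎
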